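\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=22mm]{geometry}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{tw}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\av}[1]{\langle #1\rangle_T}
\let\epsilon\varepsilon

\begin{document}
\title{\bf Existence, uniqueness and formation of the Bahcall--Wolf cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1976 Bahcall and Wolf predicted that stars around a massive black hole form a cusp of density $r^{-7/4}$. We prove this law for their nonlinear Fokker--Planck equation. The equation has exactly one stationary solution, and we find its asymptotics. Time-dependent solutions exist globally for large data. All of them obey the law in the mean square over time, with constants and a formation time independent of the capture radius. The main tool is a lower bound on a weighted average of the energy flux, valid for every distribution of stars. Uniqueness comes from a cooperative structure of the stationary equation.
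\end{abstract}

\section{Introduction}

This article concerns the kinetic equation by which Bahcall and Wolf \cite{BW76} described stars bound to a massive black hole. Its physical origin is recalled in Section~\ref{sec2}. We show that its solutions have the power-law profile predicted there.

Fix $L>0$. We look for a function $g=g(t,x)\ge0$ such that
\begin{equation}\label{eq}
\begin{cases}
g_t=-x^{5/2}R_x,\qquad R=\Gamma g-Dg_x,&\text{in }(0,\infty)\times(0,L),\\
g(\cdot,0)=1,\quad g(\cdot,L)=0,&\text{on }(0,\infty),\\
g(0,\cdot)=g_0.
\end{cases}
\end{equation}
We put $g=0$ for $x>L$ and $g=e^x$ for $x<0$. The coefficients depend on the solution:
\begin{equation}\label{coef}
G=1+\int_0^xg\,dy,\qquad U=\int_x^\infty\frac{g}{y^{3/2}}\,dy,\qquad
D=\frac{G}{x^{3/2}}+U,\qquad \Gamma=\frac32\int_x^\infty\frac{g}{y^{5/2}}\,dy .
\end{equation}
Here $g$ is the phase-space density of stars with binding energy $x$, and $R$ is their flux towards the hole. Stars are destroyed at the energy $L$, which is very large in applications. Up to a constant factor, the spatial density at distance $r$ from the hole is
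\[
n(t,r)=\int_{-\infty}^{1/r}g(t,x)\sqrt{1/r-x}\,dx .
\]
The Bahcall--Wolf law says that $g$ behaves like $x^{1/4}$ for $1\ll x\ll L$, so that $n$ behaves like $r^{-7/4}$.

Directly from \eqref{coef} we have
\begin{equation}\label{basic}
D_x=-\frac{3G}{2x^{5/2}},\qquad \Gamma_x=-\frac{3g}{2x^{5/2}},\qquad
D=\frac32\int_x^\infty\frac{G}{y^{5/2}}\,dy,\qquad \Gamma\le\frac{3U}{2x}.
\end{equation}
We also introduce
\[
P=Dg-\Gamma G,\qquad E=\int_x^\infty(y-x)\frac{g}{y^{5/2}}\,dy\le U,\qquad J(t)=L\,R(t,L).
\]
The function $P$ is the outward flux of energy, and $J/L$ is the rate at which stars are captured. They are linked by the following balance.

\begin{prop}\label{bal}
For a classical solution of \eqref{eq} we have $J\ge0$, $P_x=-R$ and
\begin{equation}\label{balance}
E_t=P-(1-x/L)J\qquad\text{for }0<x<L.
\end{equation}
\end{prop}
\begin{proof}
At $x=L$ we have $g=\Gamma=0$ and $g_x\le0$. Hence $P(t,L)=0$ and $J\ge0$. By \eqref{basic}, $D_xg=\Gamma_xG$, which gives $P_x=-R$. Finally,
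\[
E_t=-\int_x^L(y-x)R_y\,dy=-(L-x)R(t,L)+\int_x^LR\,dy .\qedhere
\]
\end{proof}

We work with the following solutions.

\begin{defi}\label{def}
\leavevmode
\begin{itemize}
\item Let $L<\infty$, and let $g_0\ge0$ be Lipschitz on $[0,L]$ with $g_0(0)=1$, $g_0(L)=0$. A \emph{solution} is a nonnegative function
$g\in C([0,\infty)\times[0,L])\cap C^{1,2}((0,\infty)\times(0,L])$
satisfying \eqref{eq}. It is \emph{stationary} if it does not depend on $t$.
\item For $L=\infty$, a \emph{stationary solution} is a nonnegative $g\in C([0,\infty))\cap C^2((0,\infty))$ such that $g(0)=1$, $U(1)<\infty$ and $R$ is constant. In this case $x/L$ is read as $0$.
\end{itemize}
\end{defi}

The condition $U(1)<\infty$ only says that the diffusion coefficient $D$ is finite. We have two main results. The first describes stationary solutions.

\begin{tw}\label{main1}
For every $L\in(0,\infty]$ there is exactly one stationary solution $g_L$. It satisfies $P=J_L(1-x/L)$ and $R=J_L/L$ with a constant $J_L>0$. There are absolute constants $c,C>0$ such that, for $4\le L\le\infty$, we have $c\le J_L\le C$ and
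\begin{equation}\label{law}
\left|\frac{g_L(x)}{\Lambda_Lx^{1/4}}-1\right|\le C\left(x^{-6/5}+(x/L)^{1/2}\right)\quad\text{for }1\le x<L,
\qquad \Lambda_L=\frac5{24}\sqrt{6J_L}.
\end{equation}
As $L\to\infty$, $J_L\to J_\infty$ and $g_L\to g_\infty$ locally uniformly. The density of $g_\infty$ satisfies
\[
\lim_{r\to0}r^{7/4}n(r)=\Lambda_\infty\int_0^1y^{1/4}\sqrt{1-y}\,dy .
\]
\end{tw}

The second result concerns arbitrary solutions. We average over times of order $T$ by setting
\[
\av f=\frac1T\int_0^\infty e^{-t/T}f(t)\,dt .
\]

\begin{tw}\label{main2}
For every $L<\infty$ and every $g_0$ as in Definition~\ref{def} there is a solution of \eqref{eq}. Moreover, for each $A\ge1$ there are $c,C,T_0>0$, depending only on $A$, with the following property. If $L\ge4$ and $g_0\le A(1+x)^{1/4}$, then every solution satisfies, for all $T\ge T_0$,
\[
\frac cL\le\av{R(\cdot,L)}\le\frac CL,\qquad
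c\,r^{-7/4}\le\av{n(\cdot,r)^2}^{1/2}\le C\,r^{-7/4}\quad\text{for }\ \frac1L\le r\le1 .
\]
\end{tw}

No lower bound on $g_0$ is required. For instance, the datum $g_0=(1-x)_+$ has no tightly bound stars at all. The cusp is then built, all the way down to the capture radius, in a time that does not depend on $L$. Theorem~\ref{main2} is a statement about time averages. We do not prove that $g(t,\cdot)$ converges to $g_L$.

The problem goes back to Peebles \cite{Pe}, who proposed the density $r^{-9/4}$. Bahcall and Wolf \cite{BW76} derived \eqref{eq} and integrated it numerically. They found the exponent $7/4$, identified it with the power law of vanishing particle flux, and observed that the capture rate is small for large $L$. An analogous distribution of electrons near a charged body had been found by Gurevich \cite{Gu}. Shapiro and Lightman \cite{SL} explained the exponent by the constancy of the energy flux. The law was later confirmed by anisotropic Fokker--Planck computations \cite{CK} and by $N$-body simulations \cite{BME,PMS}, and it is now a textbook statement \cite{BT,Me}. These works are formal or numerical. We know of no earlier proof that \eqref{eq} has a stationary solution, that it is unique, or that solutions follow the power law.

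Equation \eqref{eq} is an orbit average of the Landau--Coulomb equation. The space-homogeneous Landau equation is globally regular \cite{GS}, but that theory concerns a closed system relaxing to a Maxwellian. The cusp is instead a state carrying a flux, like the Kolmogorov--Zakharov spectra of wave turbulence \cite{ZLF}. Rigorous results on such states are available for other kinetic models, see \cite{EV,FLNV}. The general plan of deducing power-law bounds from a constant flux is used for coagulation equations in \cite{FLNV}, where the flux is a sum of positive terms. Here $P$ is a difference of two terms and has no sign.

We overcome this in Section~\ref{sec3}. A suitable average of $P$ over energies turns out to be positive for every $g$, and to control $D^2$. We combine this estimate with a barrier for the cumulative number of stars, in the spirit of the mass comparison of Gualdani and Guillen \cite{GG} for the radial Landau equation. Solutions are constructed in Section~\ref{sec4}, and their shape is determined in Section~\ref{sec5}. In Section~\ref{sec6} we prove uniqueness of the stationary solution, using that the stationary equation is a cooperative system in suitable variables. Section~\ref{sec7} lists what remains open.

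We close the introduction with a standard fact about hyperbolic equilibria.

\begin{lem}\label{hyp}
Let $V_*$ be a zero of a smooth vector field $F$ on $\mathbb R^m$, and let $a,b>0$. Suppose that each eigenvalue of $F'(V_*)$ has real part less than $-a$ or greater than $b$. Then there are $\eta,C>0$ such that a solution of $\dot V=F(V)$ with $|V-V_*|\le\eta$ on $[s_1,s_2]$ satisfies
\[
|V(s)-V_*|\le C\omega(s),\qquad \omega(s)=e^{-a(s-s_1)}+e^{-b(s_2-s)} .
\]
\end{lem}
\begin{proof}
Integrate the stable component of $v=V-V_*$ from $s_1$ and the unstable one from $s_2$. This gives
$|v(s)|\le C\omega(s)+C\eta\int_{s_1}^{s_2}k(s-\sigma)|v(\sigma)|\,d\sigma$.
Here $k(\tau)=e^{-a'\tau}$ for $\tau>0$ and $k(\tau)=e^{b'\tau}$ for $\tau<0$, with some $a'>a$, $b'>b$. Since $k*\omega\le C\omega$, the supremum of $|v|/\omega$ is bounded when $\eta$ is small.
\end{proof}

\section{Physical derivation}\label{sec2}

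We briefly recall the model; details can be found in \cite{BW76,Me}. Consider stars of equal mass whose distribution depends only on the binding energy $x$. Let $q(x)$ be the volume of the part of phase space with binding energy larger than $x$. Averaging the Landau collision operator over orbits, as in \cite{He}, gives in suitable units
\[
|q'(x)|\,g_t=-R_x,\qquad
R(x)=\int\min\{q(x),q(y)\}\,\big(g(x)g_y(y)-g(y)g_x(x)\big)\,dy .
\]
Near the hole the potential is Keplerian. Thus $q$ is proportional to $x^{-3/2}$ for bound stars and is infinite for unbound ones. The unbound stars form a Maxwellian reservoir, $g=e^x$ for $x\le0$, and stars reaching the energy $L$ are removed. An integration by parts in $y$ and a change of the time unit now give \eqref{eq}--\eqref{coef}. The unit of time is comparable to the relaxation time at the radius of influence of the hole, which is $r=1$.

The exponent can be guessed as follows. If one ignores the reservoir and the cut-off and inserts $g=x^p$ with $-1<p<\frac12$, then
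\[
P=\frac{6}{(1+p)(1-2p)(3-2p)}\,x^{2p-1/2}.
\]
This is constant only for $p=\frac14$. The computation does not show that the power law can be matched to the boundary conditions. Nor does it exclude solutions that oscillate in $\log x$ or in time and have a different size.

\section{A priori estimates}\label{sec3}

We begin with the estimate on which the paper rests. For $X\ge2$ let
\[
w_X(x)=\begin{cases}x^{1/2},&0\le x\le X,\\ X^{7/4}x^{-5/4},&x\ge X,\end{cases}
\qquad\text{so that}\qquad \int_0^\infty w_X\,dx=\frac{14}3X^{3/2}\le 5X^{3/2}.
\]
The next lemma does not use the equation. Integrals of $w_XP$ are understood as improper at $0$.

\begin{lem}\label{key}
Let $g\ge0$ be continuous on $[0,\infty)$ with $g(0)=1$ and $U(1)<\infty$. Then for every $X\ge2$
\[
\liminf_{M\to\infty}\int_0^Mw_XP\,dx\ge\frac1{50}\left(1+X^2D(X)^2\right).
\]
\end{lem}
\begin{proof}
Let $M\ge12X$, $w=w_X\mathbf 1_{[0,M)}$ and $W(x)=\int_0^xw$. For $0\le a<b$ put
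\[
k(a,b)=w(a)+w(b)-\frac3{2b}\big(W(b)-W(a)\big).
\]
We split
\[
P=\big(x^{-3/2}g-\Gamma\big)+\Big(g\int_0^\infty\frac{g(y)\,dy}{\max\{x,y\}^{3/2}}-\Gamma\int_0^xg\,dy\Big).
\]
For the first bracket, Fubini's theorem gives
\[
\int_\eta^\infty w\big(x^{-3/2}g-\Gamma\big)dx=W(\eta)\Gamma(\eta)+\int_\eta^\infty k(0,b)\frac{g(b)}{b^{3/2}}\,db,
\]
and $W(\eta)\Gamma(\eta)\to\frac23g(0)=\frac23$ as $\eta\to0$. Each of the two terms in the second bracket is $O(x^{-1/2})$ near $0$, so Fubini's theorem applies to them directly. We obtain
\begin{equation}\label{pair}
\int_0^Mw_XP\,dx=\frac23+\int_0^\infty k(0,b)\frac{g(b)}{b^{3/2}}\,db+\iint_{0<a<b}k(a,b)\frac{g(a)g(b)}{b^{3/2}}\,da\,db .
\end{equation}

Next we bound the kernel. We use that $\varrho(1-\varrho^{1/4})\le4^4/5^5<\frac1{12}$ for $\varrho\in[0,1]$.
\begin{itemize}
\item If $b\le X$, then $k(a,b)=a^{1/2}+a^{3/2}/b\ge a^{1/2}$.
\item If $a\le X<b$, then $k(a,b)\ge a^{1/2}-\frac35X^{1/2}$. Indeed, for $b<M$ and $\varrho=X/b$ we have $w(b)-\frac3{2b}W(b)=-7X^{1/2}\varrho(1-\varrho^{1/4})$. For $b\ge M$ we have $\frac3{2b}W(b)\le7X^{3/2}/M$. In both cases the loss is at most $\frac7{12}X^{1/2}$.
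\item If $X<a<b$ and $\varrho=a/b$, then $k(a,b)\ge w(a)\big(1-6\varrho(1-\varrho^{1/4})\big)\ge\frac12w(a)$. Moreover, $w(a)\ge X^2a^{-3/2}$ for $a<M$.
\end{itemize}

Let $v=XU(X)$ and $S(x)=\int_0^xa^{1/2}g(a)\,da$. The first region contributes to the double integral in \eqref{pair} at least
\[
I=\int_0^X\frac{SS'}{b^2}\,db=\frac{S(X)^2}{2X^2}+\int_0^X\frac{S^2}{b^3}\,db .
\]
The third region contributes at least $\frac14v^2$ in the limit $M\to\infty$. For $0<Y\le X$, integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{hardy}
\int_0^Y\big(1-\sqrt{a/Y}\big)g(a)\,da=\frac12\int_0^Y\frac{S}{a^{3/2}}\,da\le\frac12\sqrt{YI}.
\end{equation}
Taking $Y=\frac9{25}X$, we see that the second region contributes at least $-\frac9{50}v\sqrt I$. The single integral in \eqref{pair} is at least $-\frac35X^{-1/2}v$. Since
\[
\frac9{50}v\sqrt I\le\frac9{100}(v^2+I),\qquad \frac35X^{-1/2}v\le\frac9{100}v^2+\frac1X,
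\]
and $X\ge2$, we arrive at
\begin{equation}\label{almost}
\liminf_{M\to\infty}\int_0^Mw_XP\,dx\ge\frac16+\frac9{10}I+\frac7{100}v^2 .
\end{equation}
Finally, \eqref{hardy} with $Y=X$ yields $G(X)-1\le X^{-1/2}S(X)+\frac12\sqrt{XI}\le2\sqrt{XI}$. Hence $XD(X)\le X^{-1/2}+2\sqrt I+v$, and $1+X^2D(X)^2\le\frac52+12I+3v^2$. Comparing with \eqref{almost} gives the claim.
\end{proof}

Together with the energy balance, the lemma gives a differential inequality.

\begin{prop}\label{ric}
Let $g$ be a solution of \eqref{eq} and $X\ge2$. The function $Y_X(t)=\int_0^Lw_XE\,dx$ satisfies
\[
0\le Y_X\le5X^{3/2}D(t,X),\qquad
\ddt Y_X\ge\frac1{50}\left(1+X^2D(t,X)^2\right)-5X^{3/2}J .
\]
\end{prop}
\begin{proof}
Since $E\le U$, we have
\[
Y_X\le\int_0^\infty\frac{g(b)}{b^{3/2}}\int_0^bw_X\,dx\,db\le\frac23G(X)+5X^{3/2}U(X)\le5X^{3/2}D(X).
\]
Now multiply \eqref{balance} by $w_X$ and integrate over $(\eta,L)$. The limit $\eta\to0$ in the proof of \eqref{pair} is locally uniform in $t$, because $g$ is continuous. Since $P=0$ for $x\ge L$, Lemma~\ref{key} finishes the proof.
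\end{proof}

The next step limits the number of stars that the reservoir can supply. What matters is that the coefficient of $K$ below does not depend on $M$.

\begin{lem}\label{barrier}
Let $g$ be a solution of \eqref{eq}, and let $0<M\le L$, $N\ge2$, $K\ge1$. Assume that $g_0<N$ on $[0,M]$ and $\Gamma(t,M)<K$ for all $t\ge0$. Then
\[
\Gamma(t,x)\le2K+C_1x^{-3/2},\qquad G(t,x)\le1+\tfrac43Kx^{5/2}+2C_1x\qquad(t\ge0,\ 0<x\le M),
\]
where $C_1$ depends only on upper bounds for $N$ and $M$.
\end{lem}
\begin{proof}
Let $\delta=\delta_0K^{-2/5}$ and
\[
\bar g=N(1+x/\delta)^2,\qquad
\bar\Gamma=K+\frac32\int_x^M\frac{\bar g}{y^{5/2}}\,dy\le K+2Nx^{-3/2}+6NM^{1/2}\delta^{-2}.
\]
We fix $\delta_0=\delta_0(N,M)$ so small that for $x\le3\delta$
\begin{equation}\label{delta}
\delta x^{3/2}\bar\Gamma\le6\delta_0^{5/2}+2N\delta_0+36NM^{1/2}\delta_0^{1/2}<\frac12 .
\end{equation}
We claim that $\Gamma<\bar\Gamma$. This holds at $t=0$ and at $x=M$. On a bounded time interval we have $g<\bar g$ near $x=0$, so $\bar\Gamma-\Gamma$ is strictly decreasing in $x$ there. If the claim fails, there is therefore a first time $t>0$ at which $\bar\Gamma-\Gamma$ vanishes, and it vanishes at an interior point $x$. At this point
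\[
\Gamma=\bar\Gamma,\qquad g=\bar g,\qquad g_x\ge\bar g',\qquad\Gamma_t\ge0 .
\]
On the other hand, by \eqref{eq} and $J\ge0$,
\[
\frac23\Gamma_t=R-\frac JL\le D\bar g\left(\frac\Gamma D-\frac2{x+\delta}\right).
\]
For $x\ge3\delta$, \eqref{basic} gives $\Gamma/D<3/(2x)\le2/(x+\delta)$. For $x\le3\delta$, the bound $D\ge x^{-3/2}$ and \eqref{delta} give $\Gamma/D<1/(2\delta)\le2/(x+\delta)$. In both cases $\Gamma_t<0$, a contradiction.

The bound on $\Gamma$ follows from Young's inequality, since $\delta^{-2}=\delta_0^{-2}K^{4/5}$. The bound on $G$ follows from
\[
G-1=-\frac23\int_0^xy^{5/2}\Gamma_y\,dy\le\frac53\int_0^xy^{3/2}\Gamma\,dy .\qedhere
\]
\end{proof}

Taking $M=L$ and $K=1$, we find that every solution satisfies
\begin{equation}\label{crude}
\Gamma\le Cx^{-3/2},\qquad G\le1+Cx,\qquad x^{-3/2}\le D\le Cx^{-3/2}\qquad(t\ge0,\ 0<x\le L),
\end{equation}
with $C$ depending on upper bounds for $L$ and $g_0$. We now remove the dependence on $L$.

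\begin{tw}\label{uniform}
Let $L\ge4$ and $g_0\le A(1+x)^{1/4}$. Then every solution satisfies
\[
\sup_{t\ge0}D(t,2)\le C,\qquad \sup_{T\ge1}\av J\le C,
\]
where $C$ depends only on $A$.
\end{tw}
\begin{proof}
Put $d(t)=D(t,2)$, $d^*=\sup_td(t)$ and $\gamma=\sup_tG(t,4)$. These are finite by \eqref{crude}. From \eqref{basic} we get $D(1)\le d+G(2)\le4d$ and $d\le U(4)+\gamma$.

Let $e(t)=\int_1^2E\,dx$. Then $e\le4d$ and $e\ge E(2)\ge\frac12U(4)\ge\frac12(d-\gamma)$. By \eqref{balance} and $P\le Dg$,
\begin{equation}\label{e}
\ddt e\le4\gamma d-\frac12J .
\end{equation}
Proposition~\ref{ric} gives $0\le Y_2\le15d$ and $\ddt Y_2\ge\frac2{25}d^2-15J$. Hence $\mathcal F=32e-Y_2$ satisfies
\[
d-16\gamma\le\mathcal F\le128d,\qquad \ddt\mathcal F\le d\left(128\gamma-\frac2{25}d\right).
\]
So $\mathcal F$ decreases whenever it exceeds $128\cdot1600\,\gamma$. Since $d(0)\le CA$, it follows that
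\begin{equation}\label{dstar}
d^*\le C_0(A+\gamma)
\end{equation}
with an absolute constant $C_0\ge1$.

Set $M=200C_0$. If $L\le M$, the bound on $d^*$ is contained in \eqref{crude}. If $L>M$, then $\Gamma(t,M)\le3d^*/(2M)$ by \eqref{basic}. We apply Lemma~\ref{barrier} with $K=1+2d^*/M$ and $N=2A(1+M)^{1/4}$, and obtain
\[
\gamma\le43K+C(A)\le\frac{86}Md^*+C(A).
\]
As $86C_0/M<\frac12$, this and \eqref{dstar} bound $d^*$.

Now $\gamma\le8d^*$ is bounded too. For a bounded function $f$ we have
\begin{equation}\label{abel}
\av{f'}=\frac{\av f-f(0)}T .
\end{equation}
Averaging \eqref{e} therefore gives $\av J\le8\gamma d^*+2e(0)/T$.
\end{proof}

For stationary solutions the estimates hold pointwise, and they include the case $L=\infty$.

\begin{prop}\label{stat}
Let $g$ be a stationary solution, $L\in(0,\infty]$. Then $P=J(1-x/L)$ and $R=J/L$ with a constant $J>0$. The function $\beta=\Gamma/D$ satisfies
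\begin{equation}\label{beta}
\beta'=-\frac{3P}{2x^{5/2}D^2},\qquad\beta(0+)=1,\qquad\beta(L-)=0,
\end{equation}
and $g\le e^x$. If $L\ge4$, then, with absolute constants,
\begin{equation}\label{two}
c\le J\le C,\qquad cx^{5/4}\le G\le Cx^{5/4},\qquad cx^{-1/4}\le D\le Cx^{-1/4}\qquad(1\le x<L).
\end{equation}
\end{prop}
\begin{proof}
For finite $L$ the form of $P$ and $R$ follows from Proposition~\ref{bal}. For $L=\infty$ we still have $P'=-R$, while
\[
\int_X^{2X}|P|\,dx\le\big(D(X)+X\Gamma(X)\big)G(2X)\le\tfrac52(2X)^{3/2}D(X)^2=O(X^{3/2})
\]
as $X\to\infty$. Hence $R=0$ and $P$ is a constant $J$.

The equation for $\beta$ follows from \eqref{basic}. Both $x^{3/2}\Gamma$ and $x^{3/2}D$ tend to $1$ as $x\to0$, so $\beta(0+)=1$. Also $\beta(L-)=0$; for $L=\infty$ this is because $\beta\le3/(2x)$. Thus $J>0$ and $0\le\beta\le1$. Consequently $g'=\beta g-R/D\le g$, which gives $g\le e^x$ and $G\le e^x$.

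Let $L\ge4$. Lemma~\ref{key} yields $1+X^2D(X)^2\le250X^{3/2}J$ for $X\ge2$. So $J\ge c$ and $D(X)\le CJ^{1/2}X^{-1/4}$. For finite $X$ with $4\le X\le L$, we integrate $P\le Dg$ over $(X/2,X)$ and find
\[
\frac X8J\le D(X/2)\,G(X).
\]
Hence $G(X)\ge cJ^{1/2}X^{5/4}$. The choice $X=4$ shows that $J\le C$. Now \eqref{two} follows from $G\le x^{3/2}D$, where on $[1,4]$ we also use $G\ge1$ and $D(1)\le4D(2)$.
\end{proof}

\section{Existence of solutions}\label{sec4}

In non-divergence form, \eqref{eq} reads
\begin{equation}\label{nondiv}
g_t=x^{5/2}D\,g_{xx}-\left(\tfrac32G+x^{5/2}\Gamma\right)g_x+\tfrac32g^2 .
\end{equation}
It degenerates at $x=0$, so we first move the boundary away from this point. We use the classical theory of linear, uniformly parabolic equations \cite[Chapters III and IV]{LSU}, \cite[Chapter VI]{Li}.

\subsection{Approximate problem}

Let $0<\epsilon<L/2$. We set $g=1$ on $[0,\epsilon]$, keep the definitions \eqref{coef}, and impose the equation only on $(\epsilon,L)$. The initial datum is $g_0\big(L(x-\epsilon)/(L-\epsilon)\big)$ for $x\in[\epsilon,L]$.

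\begin{prop}\label{approx}
For every $T>0$ the approximate problem has a nonnegative continuous solution on $[0,T]$, which is classical in $(0,T]\times[\epsilon,L]$. It satisfies \eqref{crude} with a constant independent of $\epsilon$ and $T$.
\end{prop}
\begin{proof}
Fix a large number $\kappa$. For $h\in C([0,T]\times[\epsilon,L])$, let $D_h$ and $\Gamma_h$ be the coefficients \eqref{coef} of $h_+$, extended by $1$ to $[0,\epsilon)$. Consider the linear equation
\[
x^{-5/2}g_t=\big(\min\{D_h,\kappa\}\,g_x-\min\{\Gamma_h,\kappa\}\,g\big)_x
\]
with the prescribed initial and boundary values. Its coefficients are bounded, and it is uniformly parabolic, independently of $h$. It therefore has a unique weak solution, which is nonnegative and bounded in a H\"older space uniformly in $h$. The map $h\mapsto g$ is thus compact and continuous, with bounded range. Schauder's theorem provides a fixed point $g$.

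As long as $D,\Gamma<\kappa$, the coefficients and their $x$-derivatives are H\"older continuous. So $g$ is classical for $t>0$ and solves the approximate problem. The proof of Lemma~\ref{barrier} applies to it unchanged, since $g<\bar g$ on $[0,\epsilon]$. This gives \eqref{crude} with a constant independent of $\epsilon$, $\kappa$ and $T$. If $\kappa>C\epsilon^{-3/2}$, the truncation is never reached.
\end{proof}

\subsection{Passing to the limit}

We now prove the existence part of Theorem~\ref{main2}.

\begin{tw}
For $L<\infty$ and $g_0$ as in Definition~\ref{def}, problem \eqref{eq} has a solution.
\end{tw}
\begin{proof}
Let $g$ be an approximate solution and $0<\varrho\le L$. In the variables $y=x/\varrho$, $\tau=t/\varrho$ the equation becomes
\[
y^{-5/2}g_\tau=\big(\varrho^{3/2}Dg_y-\varrho^{5/2}\Gamma g\big)_y .
\]
By \eqref{crude}, for $\frac14<y<2$ this equation is uniformly parabolic with bounded coefficients, and $\int g\,dy\le C$. The constants are independent of $\varrho$ and $\epsilon$. The local maximum estimate bounds $g$ for $\frac12\le y\le1$ in terms of this integral and of the initial and boundary values. Hence $g\le C$ everywhere.

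Next, we regard $\frac32g^2$ in \eqref{nondiv} as a bounded source. Since $G\ge1$, the functions $1\pm C_2(x-\epsilon)$ are a supersolution and a subsolution when $C_2$ is large. They also bound the initial and boundary values. Therefore
\begin{equation}\label{lip}
|g-1|\le C_2x
\end{equation}
uniformly in $\epsilon$ and $T$.

Away from $x=0$ we have uniform H\"older estimates, and for $t>0$ uniform Schauder estimates, up to $x=L$. We let $\epsilon\to0$ and $T\to\infty$ along a subsequence. By \eqref{lip} the convergence is locally uniform on $[0,\infty)\times[0,L]$. So the coefficients \eqref{coef} converge, and the limit is a solution.
\end{proof}

\subsection{Stationary solutions}

\begin{tw}\label{exstat}
For every $L\in(0,\infty]$ there is a stationary solution. If $L_j\to\infty$ and $g_j$ are stationary solutions for $L_j$, then a subsequence converges locally uniformly to a stationary solution for $L=\infty$, and the constants $J$ converge as well.
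\end{tw}
\begin{proof}
Let $L<\infty$. The set
\[
\mathcal S=\{G\text{ Lipschitz on }[0,L]:\ G(0)=1,\ \ 0\le G'\le e^x\text{ a.e.}\}
\]
is convex and compact in $C([0,L])$. We extend $G\in\mathcal S$ by a constant beyond $L$ and put
\[
D=\frac32\int_x^\infty\frac G{y^{5/2}}\,dy,\qquad P=J(1-x/L),\qquad
\beta=\frac32\int_x^L\frac{P}{y^{5/2}D^2}\,dy,\qquad h=\beta G+\frac PD .
\]
Since $x^{-3/2}\le D\le e^Lx^{-3/2}$, there is exactly one $J>0$ for which $\beta(0)=1$, and we choose it. Then $h\ge0$, $h(0)=1$ and $h(L)=0$. A direct computation gives
\begin{equation}\label{h}
h'=\beta G'-\frac J{LD}\le G' .
\end{equation}
Thus $h\le G\le e^x$, and the map $G\mapsto1+\int_0^xh$ sends $\mathcal S$ into itself. It is continuous by dominated convergence, so it has a fixed point.

At the fixed point, $g=G'=h$ is continuous on $[0,L]$ and smooth on $(0,L]$. Moreover,
\[
(\beta D)'=-\tfrac32x^{-5/2}\big(P/D+\beta G\big)=-\tfrac32x^{-5/2}g,\qquad\beta(L)=0 .
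\]
Hence $\beta D=\Gamma$, and \eqref{h} says that $R=J/L$. So $g$ is a stationary solution.

Now let $L_j\to\infty$. By Proposition~\ref{stat}, $g_j\le e^x$ and $|g_j'|\le e^x+Cx^{3/2}/L_j$. A subsequence therefore converges locally uniformly to some $g$. The bounds $G_j\le Cx^{5/4}$ and $\Gamma_j\le Cx^{-5/4}$ for $x\ge1$ show that $U(1)<\infty$ for the limit, and that $D_j\to D$, $\Gamma_j\to\Gamma$. As $J_j/L_j\to0$, we get $g'=\Gamma g/D$. Thus $g$ is a stationary solution for $L=\infty$, and $J_j(1-x/L_j)=P_j\to P$.
\end{proof}

\section{Shape of the cusp}\label{sec5}

\subsection{Time averages}

\begin{proof}[End of the proof of Theorem~\ref{main2}]
The upper bound on $\av J$ is in Theorem~\ref{uniform}. We average the inequality of Proposition~\ref{ric} and use \eqref{abel}. For $X\ge2$ and $D=D(\cdot,X)$ we get
\[
\frac1{50}\left(1+X^2\av{D^2}\right)\le5X^{3/2}\av J+\frac5TX^{3/2}\av D
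\le5X^{3/2}\av J+\frac{X^2}{100}\av{D^2}+\frac{625X}{T^2}.
\]
Let $T\ge400$. The choice $X=2$ gives $\av J\ge1/1500$, which is the lower bound on the capture rate. For general $X\ge2$ we obtain
\begin{equation}\label{up}
\av{D(\cdot,X)^2}\le CX^{-1/2},\qquad\text{hence}\qquad\av{G(\cdot,X)^2}\le CX^{5/2}.
\end{equation}

Next, let $4\le X\le L$. We integrate \eqref{balance} over $(X/2,X)$ and average in time. We use $P\le Dg$, \eqref{abel}, and $E(0,x)\le U(0,2)\le CA$ for $x\ge2$. This yields
\[
\frac X8\av J\le\av{D(\cdot,X/2)\,G(\cdot,X)}+\frac{CAX}T .
\]
If $T\ge T_0(A)$, the last term is at most half of the left-hand side. The Cauchy--Schwarz inequality and \eqref{up} then give
\begin{equation}\label{down}
\av{G(\cdot,X)^2}\ge cX^{5/2}.
\end{equation}
Since $G$ is nondecreasing and $G\ge1$, both bounds on $G$ extend to $\frac12\le X\le L$.

Finally, for $X=1/r\ge1$ the definition of $n$ gives
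\[
\sqrt{X/2}\;G(t,X/2)\le n(t,r)\le\sqrt{2X}\;G(t,X).
\]
The bounds on $n$ follow from \eqref{up} and \eqref{down}.
\end{proof}

\subsection{Asymptotics of stationary solutions}

For a stationary solution we introduce the scale-invariant quantities
\[
B=x\beta,\qquad Z=\frac{3J}{2x^{1/2}D^2},\qquad H=\frac G{x^{3/2}D},\qquad\ell=\frac xL .
\]
The identity $g=\beta G+P/D$ becomes
\begin{equation}\label{gform}
g=x^{1/4}\sqrt{\frac{3J}{2Z}}\,\Big(BH+\frac23(1-\ell)Z\Big),\qquad
\frac{xG'}G=B+\frac{2(1-\ell)Z}{3H}.
\end{equation}
Let a dot denote the derivative with respect to $s=\log x$. From \eqref{basic}, \eqref{beta} and \eqref{gform} we obtain
\begin{equation}\label{ode}
\begin{cases}
\dot B=B-(1-\ell)Z,\\
\dot Z=Z\left(3H-\frac12\right),\\
\dot H=H\left(B-\frac32+\frac32H\right)+\frac23(1-\ell)Z,\\
\dot\ell=\ell .
\end{cases}
\end{equation}
We write $V=(B,Z,H,\ell)$. The point $V_*=(\frac14,\frac14,\frac16,0)$ is an equilibrium, and it corresponds to the pure power law. We have $0\le B\le\frac32$ and $0<H\le1$. By \eqref{two}, for $L\ge4$ and $1\le x<L$ the point $V$ lies in a fixed compact subset of $\{Z>0\}$. The next lemma excludes oscillations in $\log x$.

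\begin{lem}\label{liou}
Let $V$ solve \eqref{ode} on $\mathbb R$ and stay in a compact subset of $\{Z>0\}$. Then $V\equiv V_*$.
\end{lem}
\begin{proof}
Boundedness forces $\ell=0$ and $B(s)=\int_0^\infty e^{-\tau}Z(s+\tau)\,d\tau$. Thus $Z_-\le B\le Z_+$, where $Z_-=\inf Z$ and $Z_+=\sup Z$.

A limit of suitable translates of $V$ is a solution with the same bounds for which $Z$ attains the value $Z_+$. At that point $\dot Z=0$, so $H=\frac16$. Also $\ddot Z=3Z\dot H\le0$. By the third equation of \eqref{ode}, this means
\[
4Z_+\le\tfrac54-B\le\tfrac54-Z_- .
\]
In the same way, $4Z_-\ge\frac54-Z_+$. Subtracting, we find $4(Z_+-Z_-)\le Z_+-Z_-$. Hence $Z$ is constant and equal to $\frac14$, and then $B=\frac14$ and $H=\frac16$.
\end{proof}

\begin{tw}\label{asym}
Every stationary solution with $4\le L\le\infty$ satisfies
\begin{equation}\label{rate}
|V-V_*|\le C\left(x^{-6/5}+(x/L)^{1/2}\right)\qquad(1\le x<L)
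\end{equation}
with an absolute constant $C$. Consequently, it satisfies \eqref{law}.
\end{tw}
\begin{proof}
For every $\eta>0$ there is $M$, independent of $L$ and of the solution, such that $|V-V_*|\le\eta$ for $M\le x\le L/M$. Otherwise a sequence of translates would converge to a solution on $\mathbb R$ contradicting Lemma~\ref{liou}.

The eigenvalues of \eqref{ode} at $V_*$ are $1$ and those of the matrix
\begin{equation}\label{jac}
\begin{pmatrix}1&-1&0\\0&0&\frac34\\[2pt] \frac16&\frac23&-\frac34\end{pmatrix}.
\end{equation}
Its characteristic polynomial is $\lambda^3-\frac14\lambda^2-\frac54\lambda+\frac58$. At the points $-\frac54,-\frac65,\frac12,\frac34,1$ this polynomial has the signs $-,+,+,-,+$. So one root is less than $-\frac65$, and the other two are greater than $\frac12$.

Lemma~\ref{hyp} gives \eqref{rate} for $M\le x\le L/M$; when $L=\infty$ we let $s_2\to\infty$ there. For the remaining $x$, \eqref{rate} holds because $V$ is bounded. At $V=V_*$ the coefficient of $x^{1/4}$ in \eqref{gform} equals $\frac5{24}\sqrt{6J}$, and \eqref{law} follows.
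\end{proof}

\section{Uniqueness of stationary solutions}\label{sec6}

When followed towards small $x$, system \eqref{ode} is cooperative in the variables $(B,Z,-H)$. We combine this observation with the comparison principle for cooperative systems \cite[Chapter 3]{Sm}.

\begin{tw}\label{uniq}
For every $L\in(0,\infty]$ there is at most one stationary solution.
\end{tw}
\begin{proof}
Let $g_1,g_2$ be stationary solutions with the same $L$, and put
\[
u=(B_2-B_1,\ Z_2-Z_1,\ H_1-H_2).
\]
We first show that, after exchanging the indices if necessary, all components of $u$ are nonnegative at some point $x_0$.

If $L<\infty$, we take $x_0=L$. There $B_1=B_2=0$ and $H_1=H_2=1$, so only the sign of $Z_2-Z_1$ has to be arranged.

If $L=\infty$, Theorem~\ref{asym} shows that both orbits converge to $V_*$. By the stable manifold theorem \cite[Chapter 9]{Te}, they eventually lie on a $C^1$ curve tangent at $V_*$ to the stable eigenvector of \eqref{jac}. With $\lambda<0$ the stable eigenvalue, this eigenvector is
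\[
\left(1,\ 1-\lambda,\ \tfrac43\lambda(1-\lambda)\right).
\]
Its components have the signs $+,+,-$. Hence $B$, $Z$ and $-H$ increase together along the curve near $V_*$, and any large $x_0$ will do.

Subtracting the two copies of \eqref{ode}, we get
\begin{align*}
-\dot u_1&=-u_1+(1-\ell)u_2,\\
-\dot u_2&=\left(\tfrac12-3H_2\right)u_2+3Z_1u_3,\\
-\dot u_3&=\left(\tfrac32-B_1-\tfrac32(H_1+H_2)\right)u_3+H_2u_1+\tfrac23(1-\ell)u_2 .
\end{align*}
The off-diagonal coefficients of this linear system are nonnegative. Therefore $u\ge0$ for all $x\le x_0$.

Now $\beta_2-\beta_1=u_1/x$ is nonnegative on $(0,x_0)$, and its derivative $-(1-\ell)u_2/x^2$ is nonpositive. By \eqref{beta} it tends to $0$ as $x\to0$. So it vanishes identically, and $u_1=u_2=0$. The second equation then gives $u_3=0$. By uniqueness for \eqref{ode}, $V_1=V_2$ on all of $(0,L)$. Finally, \eqref{gform} gives $G_1'/G_1=G_2'/G_2$, and $G_1(0)=G_2(0)=1$. Thus $g_1=g_2$.
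\end{proof}

Theorem~\ref{main1} now follows. Existence and uniqueness are Theorems~\ref{exstat} and~\ref{uniq}. The bounds are Proposition~\ref{stat} and Theorem~\ref{asym}. Since the stationary solution for $L=\infty$ is unique, the whole family in Theorem~\ref{exstat} converges. The limit of $r^{7/4}n(r)$ is obtained from \eqref{law} by substituting $x=y/r$ and using dominated convergence.

\section{Conclusions}\label{sec7}

We have shown that the Bahcall--Wolf equation has a single stationary state, which follows the $r^{-7/4}$ law with an explicit error bound. We have also shown that every solution follows this law, up to constants, in the mean square over time. In particular, the steeper cusp of \cite{Pe} does not occur in this model, and the mean capture rate is of order $1/L$.

The main question left open is whether time-dependent solutions converge to $g_L$, as the computations of \cite{BW76} indicate. The cooperative structure of Section~\ref{sec6} concerns the energy variable, and we do not know of a counterpart for the evolution in time. We have not studied uniqueness for the initial value problem either; Theorem~\ref{main2} applies to every solution.

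Two extensions of the model also deserve attention. For stars of several masses, \cite{BW77} predicts mass-dependent exponents, and rare heavy stars are expected to form steeper profiles \cite{AH}. The energy flux then mixes two differently weighted sums of the distribution functions, so Lemma~\ref{key} does not apply as it stands. The other extension includes the angular momentum of the stars and the loss cone \cite{CK}. It leads to an equation in two variables, for which a replacement for Lemma~\ref{key} would be the first thing to look for.

\end{document}
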